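\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline M}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Gorenstein polytopes of large index: a short proof]
{A short proof of the decomposition theorem for Gorenstein polytopes of large index}
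\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the free-join decomposition theorem of Knupfer and Nill. It states that a $d$-dimensional Gorenstein polytope of index $r$ with $q=2r-d-1\ge1$ is the free join of $q$ centrally thin Gorenstein polytopes and at most one further Gorenstein polytope, which has Calabi-Yau dimension zero. The original proof goes through Cayley decompositions, nef-partitions, the mixed degree and mixed volumes. The one given here uses only duality of polyhedral cones, Carath\'eodory's theorem and linear algebra.
\end{abstract}

\maketitle

\section{Introduction and main applications}

We begin with two consequences of the decomposition theorem of Knupfer and Nill \cite{KN26}, and then compare our proof with theirs. The theorem itself needs a few more definitions and is stated as Theorem~\ref{main}.

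\subsection{The setting}

Fix a lattice $M\cong\Z^d$. A \emph{lattice polytope} is the convex hull in $M_\R$ of finitely many points of $M$. We consider it with respect to the lattice points of its affine hull, and up to affine lattice isomorphisms. Following Batyrev \cite{Bat94}, it is \emph{reflexive} if it has an interior lattice point whose lattice distance from each facet is one. A $d$-dimensional lattice polytope $P$ is \emph{Gorenstein of index} $r\in\Z_{\ge1}$ if $rP$ is reflexive. Its \emph{degree} is then $s:=d+1-r$. A single lattice point counts as Gorenstein of index one. These polytopes come from mirror symmetry; background can be found in \cite{BN08,NS13}.

\subsection{Free joins and the Batyrev-Juny conjecture}

The \emph{free join} of lattice polytopes $P_i\subset (M_i)_\R$, $1\le i\le l$, is
\[
P_1\circ_\Z\cdots\circ_\Z P_l:=\conv(P_1\times\{e_1\},\ldots,P_l\times\{e_l\})\subset(M_1\oplus\cdots\oplus M_l\oplus\Z^l)_\R,
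\]
where $e_1,\ldots,e_l$ is the standard basis of $\Z^l$. A \emph{lattice pyramid} is a free join in which some factor is a point. The first application settles \cite[Conjecture~2.8]{Nil24}.

\begin{theorem}[Knupfer and Nill \cite{KN26}]\label{index}
Every Gorenstein polytope whose dimension $d$ and index $r$ satisfy $r>\frac{d+2}{2}$ is a free join of at least two Gorenstein polytopes.
\end{theorem}

The second was conjectured by Batyrev and Juny \cite{BJ10}.

\begin{theorem}[Nill \cite{Nil24}]\label{bj}
Every Gorenstein polytope whose dimension $d$ and degree $s$ satisfy $d\ge3s$ is a lattice pyramid.
\end{theorem}

For further applications, to thin polytopes and stringy $E$-polynomials, see \cite{KN26}.

\subsection{The original proof and the present one}

To our knowledge, the only earlier proof of the decomposition theorem is the one in \cite{KN26}. It breaks the polytope into irreducible pieces and applies to each piece the Cayley theorem of Haase, Nill and Payne \cite{HNP09}. The resulting Cayley structure is then refined repeatedly. This descent rests on a Gorenstein criterion for Cayley polytopes \cite{Nil24}, on results about Minkowski summands of reflexive polytopes \cite{BN08}, and on the nonnegativity of the mixed degree \cite{Nil20}. To obtain free joins, the relevant pieces are identified with irreducible nef-partitions \cite{NS13}, and a mixed volume is shown to equal one \cite{Nil20}.

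We need none of these results, and there is no descent. We decompose the polytope as a join over the reals, which amounts to taking the connected components of a graph. Such a component may have a fractional index, but this does no harm. On a component of large index, two applications of Carath\'eodory's theorem force a linear dependence, and a maximum principle shows that it is unique. This determines the dimension of the component and yields a lattice basis among its vertices.

\medskip

Here is the plan. Section~2 contains the definitions, the key Proposition~\ref{key}, the decomposition theorem, and the deduction of the two theorems above. The dimension count is carried out in Section~3. In Section~4 we find the lattice basis and split the join.

\subsection*{Attribution}
Theorem~\ref{main} and the notion of a centrally thin polytope are due to Knupfer and Nill. We also keep their overall plan: show that an indecomposable piece has $q\le1$, and split off pieces with $q=1$ by a spanning property. The derivation of \eqref{eq:split} from such a property is essentially \cite[Lemma~2.8]{KN26}, where the idea is traced to \cite{Knu25}. Expanding a distinguished element of a cone in linearly independent generators and rounding the coefficients is the method of \cite[Theorem~3.1]{HNP09} and \cite[Theorem~3.4]{DHNP13}. Lemma~\ref{lem:max} adapts the standard proof that the Laplacian of a strongly connected digraph has corank one. For irreducible nef-partitions, the bound $q\le1$ goes back to Batyrev and Borisov \cite{BB96}; see the proof of \cite[Proposition~6.16]{BN08}.

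\section{The main result}

\subsection{Joins and centrally thin polytopes}

A polytope $P$ is a \emph{join} of two nonempty faces $F$ and $G$ if $P=\conv(F,G)$ and $\dim P=\dim F+\dim G+1$. For Gorenstein $P$, such a join is a \emph{Gorenstein join} if some integral affine function is $0$ on $F$ and $1$ on $G$, and the codegrees of $F$ and $G$ add up to that of $P$. (The codegree is the smallest positive dilation factor that produces a relative interior lattice point.) If $P$ is not a Gorenstein join, it is \emph{irreducible}.

\begin{definition}[\cite{KN26}]
The \emph{negative CY-dimension} of a Gorenstein polytope $P$ of dimension $d$, index $r$ and degree $s$ is
\[
q(P):=d+1-2s=2r-(d+1).
\]
One calls $P$ \emph{centrally thin} if $q(P)=1$ and $P$ is a point or irreducible.
\end{definition}

All we use about irreducibility is that a Gorenstein polytope with $q(P)=1$ that is not a join at all is centrally thin.

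\subsection{Gorenstein pairs}

The following notion records vertices and facet normals, but forgets the lattice.

\begin{definition}
Let $V$ be a real vector space of dimension $D\ge1$. Two finite sets $X\subset V$ and $Y\subset V^*$ form a \emph{Gorenstein pair} if
\begin{enumerate}[label=(G\arabic*)]
\item the cones $\sigma:=\cone X$ and $\cone Y$ are dual to each other,
\item $\pro{x}{y}\in\Z$ for all $x\in X$ and $y\in Y$,
\item there are $m\in V$ and $n\in V^*$ with $\pro{m}{y}=1=\pro{x}{n}$ for all $x\in X$ and $y\in Y$.
\end{enumerate}
\end{definition}

Both cones are pointed by (G3), hence full-dimensional by (G1). So $X$ spans $V$, $Y$ spans $V^*$, and $m$ and $n$ are unique. We call $\pro{z}{n}$ the \emph{height} of $z\in V$, and put
\[
r:=\pro{m}{n},\qquad q:=2r-D.
\]
These numbers need not be integers. The \emph{graph} of the pair has node set $X\sqcup Y$, with an edge between $x\in X$ and $y\in Y$ whenever $\pro{x}{y}>0$. It has no isolated nodes, since $X$ and $Y$ are spanning sets of nonzero vectors. The pair is \emph{connected} if its graph is.

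\begin{example}\label{ex:pair}
Let $P\subset M_\R$ be a $d$-dimensional lattice polytope. Put $\Mbar:=M\oplus\Z$ and $V:=\Mbar_\R$, and identify $P$ with $P\times\{1\}$. Let $X$ be its vertex set, $Y$ the set of primitive inner facet normals of $\cone X$, and $n$ the last coordinate. For a point $z$ of $rP$, the numbers $\pro{z}{y}$ are its lattice distances from the facets of $rP$. Hence $P$ is Gorenstein of index $r$ if and only if some $m\in\Mbar$ of height $r$ has $\pro{m}{y}=1$ for all $y\in Y$. In this case $(X,Y)$ is a Gorenstein pair with $D=d+1$ and $q=q(P)$.
\end{example}

The heart of the paper is the next statement.

\begin{proposition}\label{key}
Let $(X,Y)$ be a connected Gorenstein pair with $q>0$. Then
\begin{enumerate}
\item $q=1$, and
\item every $z\in V$ that takes integer values on $Y$ is an integer combination of $X$.
\end{enumerate}
\end{proposition}

Part (i) is proved in Section~\ref{sec:count}, and part (ii) in Subsection~\ref{subsec:basis}.

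\subsection{The decomposition theorem and its applications}

\begin{theorem}[{\cite[Theorem~2.17]{KN26}}]\label{main}
Let $P$ be a Gorenstein polytope with $q:=q(P)\ge1$. Then there are centrally thin Gorenstein polytopes $F_1,\ldots,F_q$ such that
\begin{enumerate}
\item $P\cong F_1\circ_\Z\cdots\circ_\Z F_q$ (for $q=1$ this says that $P$ is centrally thin), or
\item $P\cong F_1\circ_\Z\cdots\circ_\Z F_q\circ_\Z G$ for a Gorenstein polytope $G$ with $q(G)=0$.
\end{enumerate}
In both cases, if $q\ge2$, then $P$ is a free join of $q$ Gorenstein polytopes, each of negative CY-dimension one.
\end{theorem}

The two applications follow as in \cite{KN26}.

\begin{proof}[Proof of Theorem~\ref{index}]
The hypothesis means $q\ge2$, so the last assertion of Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bj}]
Here $q\ge s+1$. Degrees are nonnegative and add under free joins, so some $F_j$ has degree zero. As $q(F_j)=1$, this factor is a point.
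\end{proof}

\section{The dimension count}\label{sec:count}

Throughout this section, $(X,Y)$ is a connected Gorenstein pair with $D<2r$. The idea is to find more vectors in a certain subspace than its dimension allows, and then to see that only one relation among them is possible.

\subsection{Preliminaries on cones}

We use three facts.
\begin{enumerate}[label=(C\arabic*)]
\item A point lies in $\sigma$ if and only if it is nonnegative on $Y$. In particular, $\pro{x}{y}\in\Z_{\ge0}$ for $x\in X$ and $y\in Y$.
\item Every nonzero point of $\sigma$ has positive height.
\item (Carath\'eodory) Every element of the cone generated by a finite set is a positive combination of a linearly independent, possibly empty, subset.
\end{enumerate}

\subsection{Expanding $m$ and $n$}

Choose $x_1,\ldots,x_h\in X$, with $h\ge0$ as large as possible, such that
\[
m':=m-x_1-\cdots-x_h\in\sigma.
\]
This is possible, since $m\in\sigma$ by (C1) and $h\le r$ by (C2). By (C3) we can write $m'=\sum_{v\in S}a_vv$ with all $a_v>0$ and $S\subseteq X$ linearly independent. Put
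\[
Y_i:=\{y\in Y:\pro{x_i}{y}>0\}.
\]

\begin{lemma}\label{lem:m}
The sets $Y_1,\ldots,Y_h$ are pairwise disjoint. Each $y\in Y_i$ is $1$ on $x_i$ and vanishes on $S$. Moreover, $|S|\ge2(r-h)$.
\end{lemma}

\begin{proof}
For $y\in Y$, the numbers $\pro{x_1}{y},\ldots,\pro{x_h}{y},\pro{m'}{y}$ are nonnegative integers with sum $\pro{m}{y}=1$. So one of them is $1$ and the others are $0$. This gives the first two assertions.

Suppose that $a_v>\frac12$ for some $v\in S$. For each $y\in Y$ we have $a_v\pro{v}{y}\le\pro{m'}{y}\in\{0,1\}$. As $\pro{v}{y}$ is an integer, it follows that $\pro{v}{y}\le\pro{m'}{y}$. Thus $m'-v\in\sigma$, contradicting the maximality of $h$. So all $a_v\le\frac12$, and taking heights gives $r-h=\sum_{v\in S}a_v\le|S|/2$.
\end{proof}

Next, $n\in\cone Y$ by (G1), so $n=\sum_{y\in B}b_yy$ with all $b_y>0$ and $B\subseteq Y$ linearly independent. Evaluating at $x_i$ gives
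\[
\sum_{y\in B\cap Y_i}b_y=1.
\]
In particular, $B$ meets every $Y_i$. Renumber so that $B\cap Y_i$ is a single element $y_i$ for $i\le k$, and has at least two elements for $k<i\le h$. For $i\le k$ we then have $b_{y_i}=1$, and we put
\[
X_i:=\{v\in X:\pro{v}{y_i}>0\}.
\]
Note that $x_i\in X_i$.

\begin{lemma}\label{lem:n}
Each $v\in X_i$ satisfies $\pro{v}{y_j}=\delta_{ij}$ for all $j\le k$. In particular, the sets $X_1,\ldots,X_k$ are pairwise disjoint. Moreover,
\[
\dim\lin(S\cup X_1\cup\cdots\cup X_k)<|S|+2k.
\]
\end{lemma}

\begin{proof}
For $v\in X_i$ we have
\[
1=\pro{v}{n}=\pro{v}{y_i}+\sum_{y\in B\setminus\{y_i\}}b_y\pro{v}{y},
\]
and $\pro{v}{y_i}$ is a positive integer. So $\pro{v}{y_i}=1$, and all other elements of $B$ vanish on $v$.

The set $T:=B\cap(Y_{k+1}\cup\cdots\cup Y_h)$ is linearly independent and has at least $2(h-k)$ elements. It vanishes on $X_1,\ldots,X_k$ by what we just saw, and on $S$ by Lemma~\ref{lem:m}. So the dimension in question is at most
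\[
D-|T|<2r-2(h-k)\le|S|+2k.\qedhere
\]
\end{proof}

\subsection{A maximum principle}

For small $\varepsilon>0$, the point $m-\varepsilon\sum_{v\in X}v$ lies in $\sigma$ by (C1). Hence $m=\sum_{v\in X}\lambda_vv$ with \emph{all} $\lambda_v>0$. For $i\le k$ put
\[
p_i:=\sum_{v\in X_i}\lambda_vv.
\]
Since $\sum_{v\in X_i}\lambda_v=\pro{m}{y_i}=1$, we have $p_i\in\conv X_i$. So $p_i$ has height one, and
\begin{equation}\label{eq:delta}
\pro{p_i}{y_j}=\pro{x_i}{y_j}=\delta_{ij}\qquad(i,j\le k).
\end{equation}

\begin{lemma}\label{lem:max}
If $c\in\R^k$ is nonzero and $\sum_{i=1}^kc_i(p_i-x_i)\in\lin S$, then $c_1=\cdots=c_k$ and $k=r$.
\end{lemma}

\begin{proof}
After dividing $c$ by an entry of largest absolute value, we have $\max_ic_i=1$. Let
\[
J:=\{j:c_j=1\},\qquad X_J:=\bigcup_{j\in J}X_j,\qquad Y_J:=\bigcup_{j\in J}Y_j.
\]
We show that no edge of the graph leaves $X_J\cup Y_J$.

Let $y\in Y_j$ with $j\in J$. By Lemma~\ref{lem:m},
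\[
\pro{\textstyle\sum_ic_ip_i}{y}=\pro{\textstyle\sum_ic_ix_i}{y}=c_j=1=\pro{m}{y}.
\]
So $y$ vanishes on $m-\sum_ic_ip_i$. This vector is a combination of the elements of $X\setminus X_J$ in which every coefficient is positive: it is $(1-c_i)\lambda_v$ for $v\in X_i$, and $\lambda_v$ if $v$ lies in no $X_i$. Hence $Y_J$ vanishes on $X\setminus X_J$.

Now consider $w:=\sum_{j\in J}(p_j-x_j)$, which has height zero. For $y\in Y_J$, the previous step gives $\sum_{j\in J}\pro{p_j}{y}=\pro{m}{y}=1$, so $\pro{w}{y}=0$. For $y\in Y\setminus Y_J$ we have
\[
\pro{w}{y}=\sum_{v\in X_J}\lambda_v\pro{v}{y}\ge0.
\]
Thus $w\in\sigma$, and $w=0$ by (C2). The last display now shows that $Y\setminus Y_J$ vanishes on $X_J$.

Since the graph is connected, $X_J=X$. The $X_i$ are nonempty and disjoint, so $J=\{1,\ldots,k\}$. Finally, $m=p_1+\cdots+p_k$ has height $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(i)]
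By Lemma~\ref{lem:n} there is a nontrivial linear relation among the $|S|+2k$ vectors
\[
v\in S,\qquad x_1,\ldots,x_k,\qquad p_1-x_1,\ldots,p_k-x_k.
\]
In any such relation the coefficient of $x_j$ is zero, since by \eqref{eq:delta} and Lemma~\ref{lem:m} it is the only vector in the list on which $y_j$ does not vanish. As $S$ is linearly independent, the coefficients $c_i$ of the vectors $p_i-x_i$ are not all zero. So Lemma~\ref{lem:max} shows that $k=r$, and that in every nontrivial relation all $c_i$ are nonzero. Therefore
\begin{equation}\label{eq:basis}
x_1,\ldots,x_r,\quad p_1-x_1,\ldots,p_{r-1}-x_{r-1}
\end{equation}
are linearly independent, and $2r-1\le D<2r$. As $r=k$ is an integer, $D=2r-1$.
\end{proof}

\section{From joins to free joins}

\subsection{A lattice basis}\label{subsec:basis}

We keep the notation of the previous section.

\begin{proof}[Proof of Proposition~\ref{key}(ii)]
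The vectors \eqref{eq:basis} form a basis of $V$, and their determinant is an affine function of each $p_i\in\conv X_i$. So we can replace the $p_i$, one at a time, by elements $v_i\in X_i$ and still have a basis. Write
\[
z=\sum_{i=1}^r\alpha_ix_i+\sum_{i=1}^{r-1}\beta_i(v_i-x_i).
\]
By Lemma~\ref{lem:n}, $\alpha_i=\pro{z}{y_i}\in\Z$. By (G2) we may subtract integer combinations of $X$ from $z$, so we may assume that all $\alpha_i=0$ and $0\le\beta_i<1$. Then $z$ has height zero. For $y\in Y$, at most one of the numbers $\pro{x_i}{y}$ is nonzero, and that one equals $1$. Hence
\[
\pro{z}{y}\ge-\sum_{i=1}^{r-1}\beta_i\pro{x_i}{y}>-1.
\]
Being an integer, $\pro{z}{y}$ is nonnegative. So $z\in\sigma$, and $z=0$ by (C2).
\end{proof}

\subsection{Connected components}

Now let $(X,Y)$ be any Gorenstein pair. Let $X^{(j)}\sqcup Y^{(j)}$, for $1\le j\le t$, be the connected components of its graph, and put $V_j:=\lin X^{(j)}$.

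\begin{lemma}\label{lem:comp}
We have $V=V_1\oplus\cdots\oplus V_t$. Restricting $Y^{(j)}$ to $V_j$ makes $(X^{(j)},Y^{(j)})$ a connected Gorenstein pair in $V_j$, whose point $m_j$ is the $V_j$-part of $m$. The invariants $q_j$ of these pairs add up to $q$.
\end{lemma}

\begin{proof}
The set $Y^{(j)}$ vanishes on $V_i$ for $i\ne j$. So if $z=z_1+\cdots+z_t$ with $z_j\in V_j$, then
\begin{equation}\label{eq:parts}
\pro{z_j}{y}=\pro{z}{y}\ \text{ for }y\in Y^{(j)},\qquad\pro{z_j}{y}=0\ \text{ for }y\in Y\setminus Y^{(j)}.
\end{equation}
For $z=0$ this gives $z_j=0$, so the sum is direct. A point of $V_j$ that is nonnegative on $Y^{(j)}$ lies in $\sigma\cap V_j=\cone X^{(j)}$, which gives (G1). Condition (G2) is inherited, and (G3) holds with $m_j$ and $n|_{V_j}$ by \eqref{eq:parts}. Finally, the heights of the $m_j$ add up to $r$, and the dimensions of the $V_j$ add up to $D$.
\end{proof}

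For instance, the pair of the reflexive segment $[-1,1]$ has two components, each with $D=1$ and $r=\frac12$. This is why we allowed fractional values of $r$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(X,Y)$ be the pair of $P$ from Example~\ref{ex:pair}, and apply Lemma~\ref{lem:comp}. By Proposition~\ref{key}(i), each $q_j$ is either $1$ or at most $0$. Their sum is $q$, so after renumbering we have $q_j=1$ for $j\le q$. Let $W$ be the sum of the spaces $V_j$ with $j>q$; it may be zero.

\emph{The lattice splits.} Let $z\in\Mbar$ and $j\le q$. By \eqref{eq:parts}, the part $z_j$ takes integer values on $Y^{(j)}$. By Proposition~\ref{key}(ii) it is an integer combination of vertices, so $z_j\in\Mbar$. Hence
\begin{equation}\label{eq:split}
\Mbar=(\Mbar\cap V_1)\oplus\cdots\oplus(\Mbar\cap V_q)\oplus(\Mbar\cap W).
\end{equation}
Put $F_j:=\conv X^{(j)}$ for $j\le q$, and $G:=\conv(X\cap W)$ if $W\ne0$. Choose a vertex in each of these polytopes. Each nonzero summand of \eqref{eq:split} is the direct sum of its height-zero part and the multiples of the chosen vertex. In these coordinates, $P$ is by definition the free join of $F_1,\ldots,F_q$ and, if $W\ne0$, of $G$.

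\emph{The factors are Gorenstein.} Let $F$ be one of the factors and $U$ its linear span. The $U$-part $m_U$ of $m$ is a lattice point by \eqref{eq:split}. The cone over $F$ is $\sigma\cap U$, so each of its facets is cut out by some $y\in Y$ that does not vanish on $U$. This $y$ is integral on $\Mbar\cap U$, and $\pro{m_U}{y}=1$ by \eqref{eq:parts}. So $y|_U$ is the primitive normal of that facet. By Example~\ref{ex:pair}, $F$ is Gorenstein, and its index is the height of $m_U$. Thus $q(F_j)=q_j=1$ and $q(G)=\sum_{j>q}q_j=0$.

\emph{The $F_j$ are centrally thin.} Suppose that $F_j$ is a join. Then $V_j=U'\oplus U''$ for nonzero subspaces with $X^{(j)}\subset U'\cup U''$. By connectedness, some $y\in Y^{(j)}$ is nonzero on both $U'$ and $U''$. Composing $y$ with the projections $V\to V_j\to U'$ and $V\to V_j\to U''$ writes it as a sum of two linearly independent functionals that are nonnegative on $X$. This is impossible, because a facet normal of $\sigma$ spans an extreme ray of the dual cone. So $F_j$ is not a join, and hence it is centrally thin.

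This proves (i) if $W=0$, and (ii) otherwise. For the last assertion in case (ii), merge the last two summands of \eqref{eq:split}. The argument above with $U=V_q\oplus W$ shows that the merged factor is Gorenstein of negative CY-dimension one.
\end{proof}

\begin{remark}
The assumption $m\in\Mbar$ was not needed to split the lattice. Let $P$ be any $d$-dimensional lattice polytope such that, for some real $r>\frac{d+2}{2}$, some point of $rP$ has lattice distance one from every facet. This need not be a lattice point. Then $(X,Y)$ is still a Gorenstein pair, with $q>1$. So at least two components have $q_j=1$, they split off as in \eqref{eq:split}, and $P$ is a free join of at least two lattice polytopes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bat94}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

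\bibitem{BB96}
V.~V. Batyrev and L.~A. Borisov, \emph{On Calabi-Yau complete intersections in toric varieties}, Higher dimensional complex varieties (Trento, 1994), de Gruyter, Berlin, 1996, pp.~39--65.

\bibitem{BJ10}
V.~V. Batyrev and D.~Juny, \emph{Classification of Gorenstein toric del Pezzo varieties in arbitrary dimension}, Mosc. Math. J. \textbf{10} (2010), 285--316.

\bibitem{BN08}
V.~V. Batyrev and B.~Nill, \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math., vol.~452, Amer. Math. Soc., Providence, RI, 2008, pp.~35--66.

\bibitem{DHNP13}
S.~Di~Rocco, C.~Haase, B.~Nill, and A.~Paffenholz, \emph{Polyhedral adjunction theory}, Algebra Number Theory \textbf{7} (2013), 2417--2446.

\bibitem{HNP09}
C.~Haase, B.~Nill, and S.~Payne, \emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. \textbf{637} (2009), 207--216.

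\bibitem{Knu25}
J.~Knupfer, \emph{Der Gleichheitsfall in der Batyrev--Juny-Vermutung \"uber Gorenstein-Polytope}, Master's thesis, Otto-von-Guericke-Universit\"at Magdeburg, 2025.

\bibitem{KN26}
J.~Knupfer and B.~Nill, \emph{Decomposing Gorenstein polytopes of large index}, preprint, arXiv:2609.18873, 2026.

\bibitem{Nil20}
B.~Nill, \emph{The mixed degree of families of lattice polytopes}, Ann. Comb. \textbf{24} (2020), 203--216.

\bibitem{Nil24}
B.~Nill, \emph{Proof of a conjecture of Batyrev and Juny on Gorenstein polytopes}, Discrete Comput. Geom. \textbf{72} (2024), 1519--1529.

\bibitem{NS13}
B.~Nill and J.~Schepers, \emph{Gorenstein polytopes and their stringy $E$-functions}, Math. Ann. \textbf{355} (2013), 457--480.

\end{thebibliography}

\end{document}
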